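# On the Collapse of a Spectral Sequence for the Cohomology of Infinite Loop Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Applying $\Omega^\infty$ to a cosimplicial Adams resolution of a spectrum $X$ gives a cohomology spectral sequence, which Haugseng and Miller analysed for connected $X$ at the prime 2. We determine its abutment and its $E_2$-term at every prime and for every bounded below spectrum of finite type, and give a necessary and sufficient condition for it to collapse. The condition has an algebraic part and a geometric part. At the prime 2, for connected $X$, the geometric part is equivalent to the absence of rogue differentials in the spectral sequence of Kuhn and McCarty. As an application we prove collapse for all suspension spectra of finite type without using the known homology of $QZ$.

## 1 Introduction

This paper concerns a spectral sequence that leads from the mod $p$ cohomology of a spectrum $X$ to that of $\Omega^\infty X$, and the question of when it collapses.

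Let $D$ be the destabilization functor on modules over the Steenrod algebra $\mathcal A$, and let $U$ be the free unstable algebra functor. The spectral sequence comes from an Adams resolution of $X$, and its $E_2$-term is $\mathbb L_*(UD)(H^*X)$. For $p=2$ and $X$ connected of finite type, Haugseng and Miller [HM] showed that it converges to $H^*\Omega^\infty X$ and expressed $E_2$ in terms of $\mathbb L_*D(H^*X)$. They deduced that it collapses for $X=\Sigma^\infty Z$ by comparing $E_2$ with the known homology of $QZ$. They left open whether this collapse can be seen independently, and how the spectral sequence is related to the one that Kuhn and McCarty [KM] obtain from the Goodwillie tower of $\Sigma^\infty\Omega^\infty$.

We remove the restrictions on the prime and on connectivity, and characterize collapse. To state the criterion, write $P_0$ and $P_1$ for the top operations on a class of degree $t$ in an unstable module. For $p=2$ these are $P_0=\mathrm{Sq}^t$ and $P_1=0$. For $p$ odd, $P_0=P^{t/2}$ when $t$ is even and $P_1=\beta P^{(t-1)/2}$ when $t$ is odd. Our main result, Theorem 4.1, says that for any bounded below spectrum $X$ of finite type, the spectral sequence collapses at $E_2$ **if and only if** the following two conditions hold.

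**(A)** On $\mathbb L_sD(\Sigma^{-j}H^*X)$, the operation $P_1$ vanishes for $0\le j<s$, and $P_0$ vanishes for $0<j<s$.

**(B)** For every stage $X(s)$ of the Adams tower of $X$, the stabilization map $DH^*X(s)\to H^*\Omega^\infty X(s)$ is injective.

This settles both questions. When $H^*X$ is unstable, the criterion reduces to the injectivity of $H^*X\to H^*\Omega^\infty X$. That gives an independent proof of collapse for suspension spectra, at all primes and including $S^0$. For $p=2$ and $X$ connected, (B) holds exactly when the Kuhn–McCarty spectral sequence agrees with its algebraic model, and (A) holds exactly when $E_2$ has the same Poincaré series as the last page of that model. Neither condition implies the other. In particular, for $\Sigma^{-1}\mathbb{CP}^\infty$ the Kuhn–McCarty spectral sequence is algebraic but that of [HM] does not collapse.

The main outside input is the theorem of Goerss, Lannes and Morel [GLM] relating $H_*\Omega^\infty X$ to Brown–Gitler spectra. The link between these spectra and $\mathbb L_*D$ is due to Goerss [G1] and to Lannes and Zarati [LZ]. The closest earlier results on (B) are sufficient conditions at $p=2$: one for the absence of rogue differentials [KM, Corollary 1.14], and one for the Adams spectral sequence form of (B) [K, Corollary 6.1]. Condition (A) should be compared with Dwyer's differentials on higher divided squares [D2], which we do not use. Our argument compares sizes, so when the criterion fails it detects differentials without identifying them individually.

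### 1.1 Overview

We identify the abutment in §2 and compute the $E_2$-term in §3. The criterion is proved in §4, and §5 contains the comparison with the Goodwillie tower. Examples follow in §6.

## 2 Convergence of the Spectral Sequence

In this section we recall the spectral sequence and find its abutment. Throughout, $k=\mathbb F_p$ and $X$ is a spectrum of *finite type*, meaning bounded below with finitely generated homotopy groups. We put $M=H^*X$ and write $\Omega^\infty_0X$ for the base component.

Let $\bar H$ be the fibre of $S^0\to Hk$, and set
$$X(s)=X\wedge\bar H^{\wedge s},\qquad K^\bullet=X\wedge Hk^{\wedge(\bullet+1)}.$$
The spectral sequence is that of the skeletal filtration on the realization $|C^*(\Omega^\infty K^\bullet)|$. By the theorems of Serre and Cartan, $H^*\Omega^\infty K^n=UDH^*K^n$. Since $H^*K^\bullet$ is a free resolution of $M$, we have
$$E_2^{-s,t}=\pi_sU(DH^*K^\bullet)^t=\mathbb L_s(UD)(M)^t.$$
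We call $s$ the *filtration* and $t-s$ the *total degree*. The differential $d_r$ lowers filtration by $r$ and raises total degree by one.

**Theorem 2.1.** *Let $G=\pi_0X\otimes\mathbb Z_p$, and let $C(G)$ be the algebra of locally constant functions $G\to k$. The spectral sequence converges strongly, as a spectral sequence of Hopf algebras, to*
$$C(G)\otimes H^*(\Omega^\infty_0X).$$
*The natural map from this to $H^*\Omega^\infty X$ is an isomorphism if and only if $\pi_0X$ is a finite $p$-group.*

For connected $X$ convergence is due to Bousfield [B2]; see also Shipley [Sh]. The extension uses a standard argument from $p$-profinite homotopy theory.

*Proof.* The skeletal filtration is exhaustive and bounded below, so the spectral sequence converges strongly to the cohomology of the realization. The diagonal and the loop sum give the Hopf algebra structure, by the Eilenberg–Zilber theorem.

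Consider spaces with finitely many components whose homotopy groups are all finite $p$-groups. This class contains each $\Omega^\infty K^n$ and is closed under finite homotopy limits. A finite $p$-group acts nilpotently on a finite-dimensional $k$-vector space, so the Eilenberg–Moore spectral sequence converges for every pullback of such spaces ([D1], [L, §1.1]). Thus $C^*$ takes their finite limits to colimits of $E_\infty$-algebras. Partial totalizations are finite limits, and realizations of $E_\infty$-algebras are computed on underlying complexes. Hence
$$|C^*(\Omega^\infty K^\bullet)|\simeq\operatorname{colim}_sC^*(\Omega^\infty\mathrm{Tot}_sK^\bullet).$$

The groups $\pi_n\mathrm{Tot}_sK^\bullet$ are finite, with limit $\pi_nX\otimes\mathbb Z_p$ [B1, Proposition 2.5 and Theorem 6.6]. Their tower is therefore pro-isomorphic to $\{\pi_nX/p^a\}_a$. The components contribute $C(G)$ to the colimit. For $\pi$ finitely generated and $n\ge1$ we have $\operatorname{colim}_aH^*K(\pi/p^a,n)=H^*K(\pi,n)$. Induction up the Postnikov towers, using the Serre spectral sequence, now shows that the base components contribute $H^*\Omega_0^\infty X$.

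Finally, $C(G)$ has countable dimension, so it can equal $k^{\pi_0X}$ only if $\pi_0X$ is finite. In that case $G$ is the $p$-primary part of $\pi_0X$. ∎

## 3 Derived Functors of $U$ at All Primes

In this section we compute the $E_2$-term and write its size as the sum of two terms. One will be compared with $\Omega^\infty X$ in §4. The other vanishes exactly when (A) holds.

### 3.1 Restricted Vector Spaces

A *restricted vector space* is a non-negatively graded vector space $N$ with linear maps $P_0\colon N^t\to N^{pt}$ for $pt$ even, equal to the identity for $t=0$. We view $P_0$ as a map $\Phi_0N\to N$, where $\Phi_0N$ has $N^t$ in degree $pt$ for $pt$ even.

Let $S$ be the free graded-commutative algebra functor, and put
$$U(N)=S(N)/(y^p-P_0y),\qquad \bar S(N)=S(N)/(y^p).$$
For an unstable module this is the Hopf algebra underlying $U(N)$. Write $N[s]$ for the simplicial object whose normalized chain complex is $N$ in degree $s$. Write $k[s,t]$ for the case where $N$ is a line in degree $t$.

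**Theorem 3.1.** *Let $V$ be a simplicial restricted vector space with each $\pi_sV$ of finite type. Let $C_s$ and $K_s$ be the cokernel and kernel of $P_0\colon\Phi_0\pi_sV\to\pi_sV$. There is a non-canonical isomorphism of bigraded algebras*
$$\pi_*U(V)\cong U(\pi_0V)\otimes\bigotimes_{s\ge1}\pi_*S\big(C_s[s]\oplus K_s[s+1]\big).$$

For $p=2$ this is the computation of [HM, §4.2]. We follow its reduction to cyclic objects, and then use the Frobenius in place of a Serre spectral sequence.

*Proof.* The category of restricted vector spaces is a product of categories of vector spaces and of graded $k[P_0]$-modules. It has homological dimension one, and its objects of finite type are sums of cyclic ones. So $V$ is weakly equivalent to $\bigoplus_s(\pi_sV)[s]$.

The functor $U$ takes sums to tensor products. It also preserves weak equivalences. Indeed, the word-length filtration has associated graded $\bar S(V)$, and weak equivalences of simplicial vector spaces are homotopy equivalences. Hence, as Hopf algebras,
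$$\pi_*U(V)\cong U(\pi_0V)\otimes\bigotimes_{s\ge1}\bigotimes_N\pi_*U(N[s]),\tag{1}$$
where $N$ runs over the summands in a cyclic decomposition of $\pi_sV$.

The Frobenius of a simplicial commutative $k$-algebra vanishes on $\pi_s$ for $s\ge1$. It suffices to check this on the fundamental class of $S(k[s])$. By the Dold–Thom theorem, $\pi_sS(k[s])=H_s(K(\mathbb Z,s);k)$ is one-dimensional, so it lies in word length one.

Let $N$ be generated by $y$ in degree $t$. There are three cases.

- If $t=0$, the Frobenius of $U(N[s])$ is the identity, so $\pi_*U(N[s])=k$.
- If $t>0$ and $N$ is free, then $U(N[s])=S(k[s,t])$. This includes the case where $pt$ is odd.
- If $N$ is defined by the relation $P_0^ay=0$, then
$$U(N[s])=S(k[s,t])\otimes_{S(k[s,p^at])}k.$$
This is a homotopy pushout, by levelwise flatness. The map $S(k[s,p^at])\to S(k[s,t])$ classifies the $a$-fold Frobenius of the fundamental class, so it is homotopic to the trivial map. Therefore $U(N[s])\simeq S(k[s,t])\otimes S(k[s+1,p^at])$.

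These are the asserted factors. ∎

### 3.2 Sizes of Hopf Algebras

Put $c_n=(1-x^{pn})/(1-x^n)$ if $pn$ is even, and $c_n=1+x^n$ otherwise. By Borel's theorem, the Poincaré series of a connected commutative Hopf algebra of finite type is $\prod_{n\ge1}c_n^{\lambda_n}$ for unique integers $\lambda_n\ge0$.

**Definition 3.2.** Let $E$ be a bicommutative Hopf algebra, bigraded as in §2 and finite-dimensional in each bidegree. If $E$ has a non-zero element of negative total degree, its *size* is $\|E\|=\infty$.

Otherwise its part $E^{(0)}$ of total degree zero is a Hopf algebra retract. Hence $E\cong E^{(0)}\otimes\bar E$, where $\bar E=k\otimes_{E^{(0)}}E$. Suppose that $\bar E$ has Poincaré series $\prod c_n^{\lambda_n}$ in the total degree, and that the dimension of $E^{(0)}$ in filtrations at most $f$ grows like $f^{\lambda_0}$. Then
$$\|E\|=\sum_{n\ge0}\lambda_nx^n\in\mathbb N[[x]].$$

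The size depends only on the bigraded dimensions of $E$, and it is additive for tensor products. For $s,t\ge1$ put
$$\sigma(s,t)=\|\pi_*S(k[s,t])\|,\qquad\theta(s,t)=\|\pi_*\bar S(k[s,t])\|.$$
We also set $\sigma(s,0)=\theta(s,0)=\infty$ for $s\ge1$, $\theta(0,t)=x^t$ for $t\ge1$, and $\theta(0,0)=0$.

**Lemma 3.3.** *Let $s,t\ge1$.*

1. *The sizes $\sigma(s,t)$ and $\theta(s,t)$ are defined. They are $\infty$ if $t<s$ and have lowest term $x^{t-s}$ if $t\ge s$, except that $\sigma(1,1)=0$ when $p=2$. Moreover $\theta(1,1)=1$.*
2. *If $pt$ is even, then $\theta(s,t)=\sigma(s,t)+\sigma(s+1,pt)$ and $\sigma(s,t)=\theta(s-1,t-1)$.*
3. *If $pt$ is odd, then $\theta(s,t)=\sigma(s,t)=\theta(s-1,t-1)+\theta(s,p(t-1)+1)$.*

*Proof.* The homotopy in word length $w$ is finite-dimensional and vanishes in simplicial degrees above $sw$. This proves (1) for $t\ne s$, and the identities are trivial for $t<s$.

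For $s=t=1$, the homotopy of $\bar S(k[1,1])$ is Tor over an exterior algebra. It is one-dimensional in each word length and lies in total degree zero. The same holds for $S(k[1,1])$ when $p$ is odd, while for $p=2$ the homotopy of $S(k[1,1])$ is exterior on one class. This gives (1) and the identities for $s=t=1$, apart from the first identity of (2). That identity follows, for all $s,t$, from Theorem 3.1 with $P_0=0$.

For $t\ge2$ we use the décalage isomorphisms for an ungraded simplicial vector space $W$ [I, I.4.3.2.1]:
$$\pi_{i+w}S^w(W[1])\cong\pi_i\Lambda^wW,\qquad\pi_{i+w}\Lambda^w(W[1])\cong\pi_i\Gamma^wW.$$
They preserve total degree and word length if the internal degree of the generator is lowered by one, and so they preserve sizes. The first gives the second identity of (2).

If $pt$ is odd, then $S=\bar S=\Lambda$ on $k[s,t]$, and décalage replaces this algebra by $\Gamma(k[s-1,t-1])$. The latter is levelwise a tensor power of $\Gamma(k)$, with simplicial operators built from the product, unit and augmentation. As an augmented algebra, $\Gamma(k)\cong k[y]/(y^p)\otimes\Gamma(k)$, with the second factor spanned by the $\gamma_{pm}(y)$. Therefore
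$$\Gamma(k[s-1,t-1])\cong\bar S(k[s-1,t-1])\otimes\Gamma(k[s-1,p(t-1)]).$$
Applying décalage to the last factor gives (3).

Finally let $t=s\ge2$. These isomorphisms express the homotopy of $S(k[s,s])$ and of $\bar S(k[s,s])$ as that of $\bar S(k[s-1,s-1])$, tensored with factors whose generators have positive total degree. By induction both sizes are defined, and the parts of total degree zero are one-dimensional in each word length. ∎

### 3.3 The Size of the $E_2$-Term

We recall some facts about unstable modules from [Sc, §§1.7, 2.3]. Let $\Phi N=\Phi_0N\oplus\Phi_1N$, where $\Phi_1N$ has $N^t$ in degree $p(t-1)+2$ for $pt$ odd. The loop functor $\Omega$ and its only higher derived functor $\Omega_1$ fit in an exact sequence
$$0\to\Sigma\Omega_1N\to\Phi N\xrightarrow{(P_0,P_1)}N\to\Sigma\Omega N\to0.\tag{2}$$
The Brown–Gitler module $J(n)$ represents the functor $N\mapsto(N^n)^\vee$. There are Mahowald exact sequences
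$$0\to\Sigma J(n)\to J(n+1)\to J(n')\to0.\tag{3}$$
Here $n'$ is defined by $(\Phi N)^{n+1}=N^{n'}$. The last term is zero if there is no such $n'$, as happens whenever $n$ is even.

Put
$$M_{s,j}=\mathbb L_sD(\Sigma^{-j}M),\qquad L_s=\Omega M_{s,s-1}.$$
The degree $m$ part $M_{s,j}^m$ is dual to $\operatorname{Ext}_{\mathcal A}^{s,j}(M,J(m))$. Since $\Omega D=D\Sigma^{-1}$ and $D$ preserves projectives, we have $L_0=DM$ and exact sequences
$$0\to\Omega M_{s,j}\to M_{s,j+1}\to\Omega_1M_{s-1,j}\to0.\tag{4}$$

**Lemma 3.4.** *For each $c$, only finitely many $M^m_{s,j}$ with $0\le j\le s$, $m\ge2$ and $m+j-s\le c$ are non-zero. Multiplication by the Bockstein class $h_0$ is bijective on $\operatorname{Ext}^{s,s}_{\mathcal A}(M,k)=(L_s^0)^\vee$ for large $s$.*

*Proof.* By (3) and induction, $J(m)$ is free over $\Lambda(\beta)$ for $m\ge2$. So is $M\otimes\Sigma^mJ(m)^\vee$, and these modules have a common lower bound. The group dual to $M_{s,j}^m$ is the Ext of this module in filtration $s$ and stem $m+j-s$. The vanishing line for $\Lambda(\beta)$-free modules [A], [MW] bounds $s$ in terms of $c$, and hence bounds $j$ and $m$. The second assertion follows from the long exact sequence of (3) for $n=1$, whose connecting map is $h_0$. ∎

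For a graded vector space $W$, write $\sigma_i(W)=\sum_t\dim W^t\cdot\sigma(i,t)$, and define $\theta_i(W)$ likewise. Let $\ell_0$ be the eventual value of $\dim L_s^0$, and put
$$\ell=\sum_{n\ge0}\ell_nx^n=\ell_0+\sum_{s\ge0}\theta_0(L_s).$$
Thus $\ell_n=\sum_s\dim L_s^n$ for $n>0$. Define
$$\varepsilon=\sum_{0<j<s}(\sigma_{s-j}+\sigma_{s-j+1})(P_0M_{s,j})+\sum_{0\le j<s}(\theta_{s-j-1}+\theta_{s-j})(\Sigma^{-1}P_1M_{s,j}),$$
where $P_iN$ denotes the image of $P_i$. By Lemmas 3.3 and 3.4, each sum in this subsection either contains a term $\infty$ or converges in $\mathbb N[[x]]$.

**Theorem 3.5.** *We have $\|E_2\|=\ell+\varepsilon$. If (A) holds, then $\varepsilon=0$. If (A) fails, then $\varepsilon$ is $\infty$ or has a non-zero coefficient in some even degree.*

*Proof.* For an unstable module $N$ and $i\ge1$, put
$$u_i(N)=\sigma_i(\operatorname{coker}P_0)+\sigma_{i+1}(\ker P_0).$$
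Lemma 3.3 gives $\theta_i(N)=\sigma_i(N)+\sigma_{i+1}(\Phi_0N)$, so
$$\theta_i(N)=u_i(N)+(\sigma_i+\sigma_{i+1})(P_0N).\tag{5}$$
It also gives
$$u_i(N)=\theta_{i-1}(\Sigma^{-1}\operatorname{coker}P_0)+\theta_i\big(\Sigma^{-1}(\Phi_1N\oplus\ker P_0)\big).$$
The images of $P_0$ and $P_1$ lie in different degrees. So (2) gives isomorphisms of graded vector spaces
$$\operatorname{coker}P_0\cong\Sigma\Omega N\oplus P_1N,\qquad\Phi_1N\oplus\ker P_0\cong\Sigma\Omega_1N\oplus P_1N.$$
Hence
$$u_i(N)=\theta_{i-1}(\Omega N)+\theta_i(\Omega_1N)+(\theta_{i-1}+\theta_i)(\Sigma^{-1}P_1N).\tag{6}$$

Let $\tau_j=\sum_{s>j}u_{s-j}(M_{s,j})$. Theorem 3.1 says that $\|E_2\|=\theta_0(L_0)+\tau_0$. Apply (6) to each term of $\tau_j$ and collect terms using (4). This gives
$$\tau_j=\theta_0(L_{j+1})+\sum_{s>j+1}\theta_{s-j-1}(M_{s,j+1})+\sum_{s>j}(\theta_{s-j-1}+\theta_{s-j})(\Sigma^{-1}P_1M_{s,j}).$$
Applying (5) to the middle sum, we obtain
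$$\tau_j=\theta_0(L_{j+1})+\tau_{j+1}+\varepsilon_j.\tag{7}$$
Here $\varepsilon_j$ consists of the terms of $\varepsilon$ that involve $P_1M_{s,j}$ or $P_0M_{s,j+1}$.

It remains to let $j\to\infty$. Classes of degree zero contribute nothing to $\tau_j$. By Lemma 3.4, the contribution of classes of degree at least two tends to zero. The space $M^1_{j+1,j}=L^0_{j+1}$ contributes $\ell_0\theta(1,1)=\ell_0$ for large $j$.

The remaining classes lie in $M^1_{s,j}$ with $s\ge j+2$. By (4), a non-zero such class gives a non-zero class in $M^0_{s,j+1}$. There $P_0$ is the identity, so $\varepsilon_j=\infty$. Thus either some $\varepsilon_j$ is infinite, and (7) shows that both sides of the formula are infinite, or $\tau_j\to\ell_0$, and (7) gives the formula.

Clearly (A) implies $\varepsilon=0$. If (A) fails and $\varepsilon\ne\infty$, then $\varepsilon$ contains a summand $\sigma(i,t)+\sigma(i+1,t)$ or $\theta(i-1,t)+\theta(i,t)$ with $i\ge1$. By Lemma 3.3(1), such a summand is non-zero in two consecutive degrees. ∎

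## 4 The Collapse Criterion

We now prove the main result.

**Theorem 4.1.** *Let $p$ be any prime and $X$ any spectrum of finite type. The spectral sequence collapses at $E_2$ if and only if (A) and (B) hold.*

The proof compares both $\|E_2\|$ and $\ell$ with the series
$$\mu=\sum_{n\ge0}\mu_nx^n=\operatorname{rank}\pi_0X+\|H^*\Omega^\infty_0X\|.$$
We order series lexicographically, starting from the constant term.

### 4.1 Detecting Differentials by Size

**Proposition 4.2.** *Suppose $\|E_2\|\ne\infty$. Then $\mu\le\|E_2\|$ lexicographically, with equality if and only if the spectral sequence collapses.*

*Proof.* For connected $X$, total degree zero is trivial and only Step 3 is needed.

*Step 1.* Let $R$ be the graded dual of $E_2^{(0)}$. We claim that $R$ is a finite tensor product of Hopf algebras of three kinds: finite-dimensional ones in filtration zero, exterior algebras on a primitive of filtration one, and polynomial algebras on one primitive.

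We use the decomposition (1). A factor $\pi_*U(N[s])$ contributes to total degree zero only if $N$ is generated in degree $s$. Finitely many factors do so, by Lemma 3.4. If $p=2$, $s=1$ and $P_0$ is non-zero on the generator, the contribution is exterior, by Theorem 3.1.

In all other cases the contribution is one-dimensional in each filtration divisible by $s$, by Theorem 3.1 and the proof of Lemma 3.3. Now $U(N[s])$ is the bar construction on $U(N[s-1])$. The fundamental cycle $a$ in the normalized chains of $U(N[s-1])$ has square zero. For $p$ odd this is because its total degree is odd. For $p=2$ and $s>1$ the shuffles cancel in pairs, and for $p=2$ and $s=1$ it holds by assumption.

So $[a|\cdots|a]$ is a cycle, with iterated coproduct $[a]\otimes\cdots\otimes[a]$. Yoneda and cup products agree on Ext over a Hopf algebra, so all powers of the dual generator are non-zero. This proves the claim.

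The Krull dimension $\rho$ of $R$ is the constant term of $\|E_2\|$.

*Step 2.* The dual $R_\infty$ of $E_\infty^{(0)}$ is a quotient Hopf algebra of $R$. By Theorem 2.1, it is the associated graded of a complete multiplicative filtration $F^f$ of $k[[G]]=C(G)^\vee$ by ideals of finite codimension.

Let $\mathfrak m$ be the maximal ideal of $k[[G]]$. As $R_\infty$ is finitely generated, there is a constant $c$ with
$$\mathfrak m^{cf}\subseteq F^f\subseteq\mathfrak m^{\lfloor f/c\rfloor}$$
for all $f$. Comparing growth gives $\dim R_\infty=\dim k[[G]]=\mu_0$.

The map $R\to R_\infty$ is bijective in filtrations 0 and 1, since $d_r$ lowers filtration by $r\ge2$. If it is not injective, it therefore kills a non-zero primitive of filtration at least two. By Step 1 this primitive lies in the polynomial part. Then $\mu_0<\rho$, and the proposition holds in this case.

*Step 3.* Otherwise $\mu_0=\rho$, and all differentials vanish on $E^{(0)}:=E_2^{(0)}$. Each $d_r$ is then a map of Hopf modules over $E^{(0)}$. So $E_r\cong E^{(0)}\otimes\bar E_r$ as complexes, and $\bar E_{r+1}=H(\bar E_r)$.

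Thus $\bar E_\infty$ is a subquotient of $\bar E_2$, and it is strictly smaller unless the spectral sequence collapses. A basis of $\bar E_\infty$ lifts to a basis of the abutment over $C(G)$. Hence $\bar E_\infty$ has the Poincaré series of $H^*\Omega^\infty_0X$, and the result follows. ∎

### 4.2 Brown–Gitler Spectra

A connected bicommutative Hopf algebra $E$ of finite type has a Dieudonné module $\mathcal D_*E$; see [G2]. For $n>0$, the group $\mathcal D_nE$ has order $p^{\lambda_n}$, where $\prod c_n^{\lambda_n}$ is the Poincaré series of $E$. It contains the primitives of degree $n$, and equals them when $n$ is odd.

**Theorem 4.3** ([BG], [GLM], [G2]; see also [HK]). *There are finite spectra $T(n)$ with $H^*T(n)\cong J(n)$, such that $T(0)=S^0$, $T(2m+1)=\Sigma T(2m)$, and $T(n)$ is $p$-torsion for $n\ge2$. They have the following properties for every spectrum $Y$.*

1. *Evaluation on the top class, $[T(n),Y]\to H_nY$, has the same image as $H_n\Omega^\infty Y\to H_nY$.*
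2. *For even $n>0$ there is a natural isomorphism $[T(n),Y]\cong\mathcal D_nH_*\Omega^\infty_0Y$. On primitives, it identifies evaluation on the top class with stabilization.*

Consider the Adams spectral sequence
$$\operatorname{Ext}_{\mathcal A}^{s,t}(M,J(n))\Longrightarrow[\Sigma^{t-s}T(n),X]^\wedge_p.$$
Let $(\mathrm B_n)$ be the statement that its 0-stem consists of permanent cycles.

**Lemma 4.4.** *Condition (B) holds if and only if $(\mathrm B_n)$ holds for all $n\ge0$.*

*Proof.* The $d_1$-cycles in filtration $s$ of the 0-stem form the group
$$\operatorname{Hom}_{\mathcal A}(H^*X(s),J(n))=((DH^*X(s))^n)^\vee.$$
By convergence, such a cycle is permanent exactly when it is induced by a map $T(n)\to X(s)$. By Theorem 4.3(1), all of them are so induced exactly when $H_n\Omega^\infty X(s)$ maps onto this group. Dualizing gives (B). ∎

We need maps $e\colon T(n+1)\to\Sigma T(n)$ realizing the inclusions in (3). For even $n$ we take the identity.

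For odd $n$, lift the top class of $T(n-1)$ to the reduced homology of $\Omega^\infty T(n-1)$. Its homology suspension is a primitive $z\in H_n\Omega^\infty T(n)$. The suspension of $z$ is again primitive, so by Theorem 4.3(2) it corresponds to a map $e$. This map is non-zero on top classes, as required. By naturality,
$$e^*\colon[T(n),X]\to[T(n+1),\Sigma X]$$
factors through the primitives of $H_n\Omega_0^\infty X$, via $f\mapsto f_*z$.

For every $n$, the map
$$e^*\colon\operatorname{Ext}^{s,s}_{\mathcal A}(M,J(n))\to\operatorname{Ext}^{s,s-1}_{\mathcal A}(M,J(n+1))\tag{8}$$
is dual to the composite $M^{n+1}_{s,s-1}\twoheadrightarrow L_s^n\hookrightarrow M^n_{s,s}$. Its image is therefore $(L_s^n)^\vee$. It is an isomorphism for even $n$.

**Proposition 4.5.**

1. *For even $n>0$ we have $\mu_n\le\ell_n$, with equality if and only if $(\mathrm B_n)$ and $(\mathrm B_{n+1})$ hold.*
2. *For odd $n$, conditions $(\mathrm B_n)$ and $(\mathrm B_{n+1})$ imply $\mu_n\ge\ell_n$.*
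3. *We have $\mu_0\le\ell_0$. Conditions $(\mathrm B_0)$ and $(\mathrm B_1)$ imply equality, and the converse holds if (A) does.*

*Proof.* (1) The group $[T(n),X]$ has order $p^{\mu_n}$, and the 0-stem of the Adams $E_2$-term has dimension $\ell_n$. So $\mu_n\le\ell_n$, with equality exactly when no differential leaves or enters this stem. The first of these conditions is $(\mathrm B_n)$. The second is $(\mathrm B_{n+1})$, because $T(n+1)=\Sigma T(n)$.

(2) By $(\mathrm B_n)$, every class in the source of (8) is represented by a map $f\colon T(n)\to X$. By $(\mathrm B_{n+1})$, no differential enters the target of (8). So every non-zero class in the image of (8) detects a map of the form $e^*f$. The image of $e^*$ on homotopy classes thus has order at least $p^{\ell_n}$. Since $e^*$ factors through the primitives of degree $n$, the order is at most $p^{\mu_n}$.

(3) The numbers $\ell_0$ and $\mu_0$ count the infinite $h_0$-towers in the 0-stem of the Adams spectral sequence of $X$, on $E_2$ and $E_\infty$ respectively. This gives the first two assertions.

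Assume (A). For $s\ge2$ we have $M^0_{s,s-1}=0$, since $P_0$ is both zero and the identity there. So the $(-1)$-stem vanishes in these filtrations, which gives $(\mathrm B_0)$.

Also $\beta$ vanishes on $M^1_{s,s-1}$ for $s\ge2$, as it is $P_0$ or $P_1$ in degree one. By the long exact sequence of (3) for $n=1$, multiplication by $h_0$ is injective on the 0-stem in filtrations at least two. A non-zero differential entering this stem would therefore kill an infinite tower. Hence $\mu_0=\ell_0$ implies $(\mathrm B_1)$. ∎

### 4.3 Proof of the Criterion

*Proof of Theorem 4.1.* Suppose (A) and (B) hold. Then $\|E_2\|=\ell$ by Theorem 3.5. By Lemma 4.4 and Proposition 4.5, $\mu_n\ge\ell_n$ for all $n$. Proposition 4.2 now forces $\mu=\|E_2\|$, so the spectral sequence collapses.

Conversely, suppose it collapses. The abutment vanishes in negative degrees, so $\|E_2\|\ne\infty$. Proposition 4.2 and Theorem 3.5 give
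$$\mu=\ell+\varepsilon.$$
For even $n$ we have $\mu_n\le\ell_n$. Hence $\varepsilon$ vanishes in even degrees, and $\mu_n=\ell_n$ for all even $n$. The first fact implies (A), by Theorem 3.5. The second then implies every $(\mathrm B_n)$, by parts (1) and (3) of Proposition 4.5. ∎

## 5 Comparison with the Goodwillie Tower

In this section $p=2$ and $X$ is connected. We show that (B) governs the spectral sequence of Kuhn and McCarty.

We use the following results from [KM, Theorem 1.4, Corollary 1.7 and Theorem 1.12]. The Goodwillie tower gives a homology spectral sequence $\mathcal E^r$ of Hopf algebras, converging to $H_*\Omega^\infty X$. There is also an algebraic spectral sequence $\mathcal E^r_{\rm alg}$ with the same first page. We index their columns by weight, so that $d^r$ raises the column by $r$.

- In both, each page is primitively generated. Its primitives are represented by elements of $\bigoplus_s\mathcal R_s$, where $\mathcal R_s$ lies in column $2^s$ and is spanned by Dyer–Lashof words of length $s$ applied to $H_*X$.
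- In both, $\mathcal R_s$ survives to page $2^s$, and $d^{2^s}$ is given on it by the same formula.
- The algebraic differential $d^r$ vanishes unless $r$ is a power of two. The page $\mathcal E^\infty_{\rm alg}$ has primitives $\bigoplus_sL_s^\vee$, and so has Poincaré series $\prod c_n^{\ell_n}$.

A non-zero differential $d^r$ in $\mathcal E^r$ is called *rogue* if $r$ is not a power of two. The two spectral sequences agree exactly when there are no rogue differentials.

**Theorem 5.1.** *The following are equivalent:*

1. *condition (B) holds;*
2. *there are no rogue differentials;*
3. *$H_*\Omega^\infty X$ and $\mathcal E^\infty_{\rm alg}$ have the same Poincaré series.*

*Moreover, $E_2$ is at least as large as $\mathcal E^\infty_{\rm alg}$ in every total degree, with equality in all degrees if and only if (A) holds.*

*Proof.* A minimal resolution of $M$ shows that $M_{s,0}$ vanishes in degrees at most $s$, so $E_2$ is connected. The last assertion is then Theorem 3.5.

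Clearly (2) implies (3). Statement (3) says that $\mu=\ell$. This gives $(\mathrm B_n)$ for $n\ge2$ by Proposition 4.5(1), while $(\mathrm B_0)$ and $(\mathrm B_1)$ hold by connectivity. So (3) implies (1).

By Proposition 4.5, (1) implies $\mu_n\ge\ell_n$ for all $n$. To deduce (2), it therefore suffices to show that a rogue differential forces $\mu<\ell$ lexicographically.

Let $n$ be the least degree of a class supporting a rogue differential. Write $Z^r,B^r\subseteq\mathcal E^1$ for the cycles and boundaries, and $Z^r_{\rm alg},B^r_{\rm alg}$ for their algebraic analogues. We claim that for all $r$:

- $Z^r=Z^r_{\rm alg}$ in degrees less than $n$;
- $B^r=B^r_{\rm alg}$ in degrees less than $n-1$;
- $B^r\supseteq B^r_{\rm alg}$ in degree $n-1$.

Assume this for $r$. The page $\mathcal E^r_{\rm alg}$ is spanned by products of primitives, and the two differentials agree on primitives of degree less than $n$. Indeed, if $r$ is not a power of two, both vanish there. If $r=2^s$, they agree on $\mathcal R_s$. They vanish on $\mathcal R_u$ for $u\ne s$, because column $2^u+2^s$ contains no primitives.

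In degree $n$, a decomposable is a sum of products of primitives of lower degree. The algebraic differential on a primitive of degree $n$ is non-zero only on $\mathcal R_s$ with $r=2^s$, where the two differentials again agree. The Leibniz rule now gives the claim for $r+1$.

By minimality of $n$, some rogue $d^r$ is non-zero on a primitive of degree $n$. It goes from column $2^s$ to column $2^t$ with $t\ge s+2$, so $r>2^{t-1}$. Every algebraic differential entering column $2^t$ has length at most $2^{t-1}$. In that column and in degree $n-1$ we therefore have
$$B^\infty_{\rm alg}=B^r_{\rm alg}\subseteq B^r\subsetneq B^\infty.$$
So $\mathcal E^\infty$ is strictly smaller than $\mathcal E^\infty_{\rm alg}$ in degree $n-1$, and equal to it in lower degrees. Hence $\mu<\ell$. ∎

**Corollary 5.2.** *The spectral sequence of §2 collapses if and only if (A) holds and the Kuhn–McCarty spectral sequence has no rogue differentials.* ∎

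## 6 Examples

In this section we apply the criterion to spectra with unstable cohomology, and then show that (A) and (B) are independent. We use the following observation twice.

$(*)$ *Suppose a map of Adams spectral sequences is injective on one stem of $E_2$, and that no differential enters the corresponding stem of the target. Then no differential enters that stem of the source.*

This follows by induction on $r$, since the map remains injective on that stem of $E_r$.

### 6.1 Spectra with Unstable Cohomology

Let $p$ be any prime, and write $W=B\mathbb Z/p_+$. The stunted projective or lens spectrum with cells in dimensions at least $-1$ sits in a cofibre sequence
$$S^{-1}\to\hat W\to\Sigma^\infty W\xrightarrow{\ \mathrm{tr}\ }S^0.$$
Its cohomology is an extension of $\Sigma^{-1}k$ by $H^*B\mathbb Z/p$, which detects $\mathrm{tr}$ in Adams filtration one. Iterating the connecting homomorphisms gives maps
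$$\alpha_s(N)\colon\mathbb L_sD(\Sigma^{-s}N)\to D\big((H^*B\mathbb Z/p)^{\otimes s}\otimes N\big).$$

**Theorem 6.1** (Lannes–Zarati [LZ], Zarati [Z, Theorem 2.5]; see also [P]). *If $N$ is unstable, then $\alpha_s(\Sigma N)$ is an isomorphism from $\mathbb L_sD(\Sigma^{1-s}N)$ onto $\Sigma R_sN$. Here $R_sN\subseteq(H^*B\mathbb Z/p)^{\otimes s}\otimes N$ is the Singer functor, which is exact.*

**Theorem 6.2.** *Suppose $H^*X$ is unstable. Then (A) holds, and the spectral sequence collapses if and only if $H^*X\to H^*\Omega^\infty X$ is injective.*

*Proof.* For $0\le j<s$, Theorem 6.1 applied to $\Sigma^{s-1-j}M$ shows that $M_{s,j}$ is a suspension. This gives (A). Injectivity is necessary, being the case $s=0$ of (B).

Call a spectrum of finite type *good* if its stabilization map is injective on all of its cohomology. Each $T(m)$ is good by Theorem 4.3(1), since its homology is generated over $\mathcal A$ by the top class. If $X$ is good, so is $W^{\wedge s}\wedge X$, because the suspension spectrum of $W^{\wedge s}\wedge\Omega^\infty X$ maps onto it in homology.

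We show that $\operatorname{Ext}^{s,s}_{\mathcal A}(M,J(n))$ consists of permanent cycles for all good $X$. We use induction on $n$, and for fixed $n$ induction on $s$.

By Theorem 4.3(1), every class in $H_n(W^{\wedge s}\wedge X)$ is represented by a map from $T(n)$. Composing with $\mathrm{tr}^{\wedge s}\wedge X$ shows that the image of the dual of $\alpha_s(M)$ consists of permanent cycles. By Theorem 6.1 and compatibility with suspension, $\alpha_s(M)$ is injective on $L_s\subseteq M_{s,s}$. So these permanent cycles map onto the image $(L_s^n)^\vee$ of (8).

It remains to treat the kernel of (8). This is zero unless the last term of (3) is non-zero. In that case let $F$ be the fibre of $e$, so that $H^*F\cong J(n')$. The connecting map $T(n)\to F$ is detected by the extension (3). Thus the kernel of (8) is the image of $\operatorname{Ext}^{s-1,s-1}_{\mathcal A}(M,H^*F)$ under composition with this map. Since $n'\le n$, the induction hypothesis finishes the proof once we have a map $T(n')\to F$ that is an isomorphism in cohomology.

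For $n=1$ we have $F\simeq S^1=T(1)$. For $n>1$ we have $n'<n$. The map $F\to T(n+1)$ is surjective in cohomology. By Theorem 6.1 and exactness of the Singer functors, it is injective on the $(-1)$-stems of the Adams spectral sequences for maps out of $T(n')$. No differential enters this stem for the good spectrum $T(n+1)$, by induction. By $(*)$ the same holds for $F$. So the isomorphism $H^*F\cong J(n')$ is a permanent cycle, and is realized by a map. ∎

**Corollary 6.3.** *For every prime $p$ and every pointed CW complex $Z$ of finite type, connected or not, the spectral sequence for $\Sigma^\infty Z$ collapses. The base component of $QZ$ has Poincaré series*
$$\prod_{n\ge1}c_n^{\ell_n},\qquad\ell_n=\sum_s\dim(R_s\tilde H^*Z)^n.$$

*Proof.* The unit $Z\to QZ$ splits the stabilization map, so Theorem 6.2 applies. Then $\mu=\ell$, and $L_s=R_s\tilde H^*Z$ by Theorem 6.1. ∎

No knowledge of $H_*QZ$ was used in this argument.

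### 6.2 Independence of the Two Conditions

Let $p=2$. The cofibre of multiplication by 4 on $\Sigma^\infty\mathbb{RP}^4$ has unstable cohomology, so it satisfies (A). Kuhn and McCarty show that it has a rogue differential $d^3$ [KM, §1], so it does not satisfy (B). The next example goes the other way.

**Proposition 6.4.** *The spectrum $X=\Sigma^{-1}\Sigma^\infty\mathbb{CP}^\infty$ satisfies (B) but not (A). Its Kuhn–McCarty spectral sequence has no rogue differentials, while the spectral sequence of §2 has its lowest non-zero differential from total degree 14 to total degree 15.*

*Proof.* Let $N=\tilde H^*\mathbb{CP}^\infty$, so that $M_{s,j}=N_{s,j+1}$. The module $R_sN$ embeds in a polynomial algebra. Hence $P_0$ is injective on it and $\Omega_1R_sN=0$. By (4), Theorem 6.1 and induction,
$$N_{s,s}=\Omega N_{s,s-1}=R_sN.$$
In particular $M_{2,1}=R_2N$, and (A) fails.

The same equality shows that (8) is injective for the spectrum $\Sigma X$. No differential enters its target, since the suspension spectrum $\Sigma X$ satisfies (B). By $(*)$, no differential enters the 0-stem for maps $T(n)\to\Sigma X$. This is condition $(\mathrm B_n)$ for $X$. Theorem 5.1 now gives $\mu=\ell$ and the absence of rogue differentials.

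Finally, $M_{s,j}$ is a suspension for $j<s-1$. So the non-zero terms of $\varepsilon$ come from $M_{s,s-1}=R_sN$ with $s\ge2$. This module begins in degree $2^{s+1}$, so the lowest term of $\varepsilon$ is that of $\sigma(2,16)$, namely $x^{14}$. Since $\|E_2\|=\mu+\varepsilon$, the pages $E_2$ and $E_\infty$ first differ in total degree 14. ∎
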